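# One Extra Variable: A Short Proof of the Tracy–Widom Limit for the Studentized Eigengap in High-Dimensional PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörnemann and Lopes test whether the largest eigenvalue of a population covariance matrix is subcritical by dividing the leading sample eigengap by an estimate of its scale. Their main theorem states that, under the null hypothesis, this statistic converges to the first Tracy–Widom gap. The difficult step is the consistency of an empirical Stieltjes transform evaluated at the largest sample eigenvalue. They obtain it from a local law, a bound on eigenvalue counts and the square-root decay of the limiting density. We prove the theorem under the same assumptions without these estimates. Instead, we append one independent variable to the data and apply the Rayleigh and Chebyshev inequalities. Short proofs of power consistency and bootstrap consistency are also included.

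## 1. Introduction

When the dimension $p$ and the sample size $n$ grow at the same rate, the top eigenvalue of a sample covariance matrix $\hat\Sigma$ can either stay at the edge of the bulk spectrum or detach from it (Baik et al., 2005). In the first case, called subcritical, the leading eigenvalues have Tracy–Widom fluctuations of size $\sigma_n n^{-2/3}$ (Lee & Schnelli, 2016; Knowles & Yin, 2017). The factor $\sigma_n$ depends on the unknown population matrix $\Sigma$. A test based on these fluctuations must therefore cancel it, as the gap ratios of Onatski (2009) do, or estimate it.

Dörnemann & Lopes (2025), referred to below as DL, constructed an estimate $\hat\sigma_n$ and determined the limiting null distribution of

$$
T_n=\frac{n^{2/3}}{\hat\sigma_n}\{\lambda_1(\hat\Sigma)-\lambda_2(\hat\Sigma)\}.
\tag{1}
$$

With $\sigma_n$ in place of $\hat\sigma_n$, the limit was already known. The substance of their theorem is thus that $\hat\sigma_n/\sigma_n\to1$, and it is this statement whose proof we simplify.

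### 1.1 Contributions

1. We prove Proposition 1 and Theorem 1 of DL with the estimators, assumptions and conclusions unchanged. The external inputs are the Tracy–Widom limit with known scale, the global Marchenko–Pastur law and the consistency of the QuEST spectrum estimator. The original proof relies on all three as well. The complete argument is in Section A.

2. We show that the same argument gives their bootstrap theorem in a few lines. A separate short argument gives power consistency against the whole alternative hypothesis, which contains the alternatives in their Theorem 2.

We do not revisit their confidence intervals or their estimate of the number of supercritical eigenvalues.

### 1.2 Problem formulation

Let $t_1\ge\dots\ge t_p$ be the eigenvalues of $\Sigma$, and put $\phi(s)=s/(1-s)$. For $k\in\{0,1\}$, let $\xi_{n,k}\in(0,1/t_{k+1})$ be the solution of

$$
\frac1n\sum_{j=k+1}^p\phi(t_j\xi_{n,k})^2=1 .
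$$

Fix $\varepsilon\in(0,1)$ and write $\rho=1/(1+\varepsilon)$. The hypotheses of DL are

$$
\mathsf H_{0,n}:\ t_1\xi_{n,1}\le\rho
\qquad\text{versus}\qquad
\mathsf H_{1,n}:\ t_1\xi_{n,1}\ge\frac1{1-\varepsilon}.
$$

### 1.3 Scale estimation and an auxiliary variable

The estimate $\hat\sigma_n$ is built on the sum $\hat\xi_n=n^{-1}\sum_{j\ge2}(\mu_1-\mu_j)^{-1}$, where the $\mu_j$ are the sample eigenvalues. One has to show that $\hat\xi_n$ tends to $\xi=\lim\xi_{n,1}$. The Marchenko–Pastur law controls the terms with $j$ of order $n$, and the Tracy–Widom limit controls those with $j$ bounded. Neither describes the terms in between.

DL handle these terms by moving $\mu_1$ into the complex plane. They split the resulting error in the sum into two ranges, pass to a deterministic integral by a local law, and split the error in that integral into three ranges. The estimates they need come from Bao et al. (2013, 2015).

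Our starting point is that the intermediate terms are positive, so only an upper bound on $\hat\xi_n$ is at issue. Append to the data an independent variable with variance $\theta<1/\xi$. The enlarged model is still subcritical, so its top eigenvalue has the same limit law as $\mu_1$. That eigenvalue is also at least $\mu_1$, and hence it exceeds $\mu_1$ by only $o_{\mathbb P}(n^{-2/3})$. A single test vector shows that so small an increase forces $\hat\xi_n\le1/\theta+o_{\mathbb P}(1)$. It remains to let $\theta$ increase to $1/\xi$.

Local laws do enter the published proofs of the Tracy–Widom limit. We need only the statement of that limit, for $\Sigma$ and for $\operatorname{diag}(\Sigma,\theta)$.

### 1.4 Other related work

Benaych-Georges & Nadakuditi (2011) identify the critical strength of a rank-one perturbation with the reciprocal of a Stieltjes transform at the edge. Benaych-Georges et al. (2011) deduce from estimates on the unperturbed spectrum that a subcritical perturbation barely moves the extreme eigenvalues. Our argument runs their implication backwards. It also uses the folklore observation that two ordered random variables with a common limit law are asymptotically equal.

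For the Gaussian orthogonal ensemble, Landon & Sosoe (2019) study the finer question of the fluctuations of the analogue of $\hat\xi_n$. Ding et al. (2026) avoid scale estimation by means of a multiplier bootstrap, which leads to a different procedure. The only earlier proof of Theorem 1 that we know is the one in DL.

## 2. Preliminaries and setup

For a symmetric matrix $A$, let $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ be its eigenvalues and $F^A$ their empirical distribution. Given data $Y\in\mathbb R^{n\times p}$, set

$$
\hat\Sigma=\tfrac1nY^\top Y,\qquad W=\tfrac1nYY^\top,\qquad \mu_j=\lambda_j(W),\qquad \Delta=\mu_1-\mu_2 .
$$

The matrices $\hat\Sigma$ and $W$ have the same nonzero eigenvalues.

*Edge parameters.* For a nonzero positive semidefinite matrix $A$ of any size, define

$$
S_m(A,x)=\frac1n\sum_j\phi\{\lambda_j(A)x\}^m,\qquad
f(A,x)=\frac{1+S_1(A,x)}x=\frac1x+\frac1n\sum_j\frac{\lambda_j(A)}{1-\lambda_j(A)x}.
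$$

The derivative in $x$ is

$$
f'(A,x)=\{S_2(A,x)-1\}/x^2.
\tag{2}
$$

On $(0,1/\lambda_1(A))$, the function $S_2(A,\cdot)$ increases from $0$ to $\infty$. It therefore equals $1$ at a single point $\xi(A)$, and this point minimizes $f(A,\cdot)$. Put

$$
r(A)=f\{A,\xi(A)\}=\min_{0<x<1/\lambda_1(A)}f(A,x),\qquad
\sigma(A)=\frac{[1+S_3\{A,\xi(A)\}]^{1/3}}{\xi(A)}.
\tag{3}
$$

Then $\xi_{n,0}=\xi(\Sigma)$, and the centring and scale used by DL are $r_n=r(\Sigma)$ and $\sigma_n=\sigma(\Sigma)$.

*The Tracy–Widom distribution.* Let $(\zeta_1,\dots,\zeta_k)$ have the $k$-dimensional Tracy–Widom distribution of type 1, the joint limit of the $k$ largest rescaled eigenvalues of the Gaussian orthogonal ensemble. This distribution has a density. In particular, $\zeta_1-\zeta_2$ is almost surely positive and has a continuous distribution function.

*Data-generating model.* The assumptions are those of DL.

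**A1.** The ratio $y_n=p/n$ converges to some $y\in(0,\infty)\setminus\{1\}$.

**A2.** The data are $Y=X\Sigma^{1/2}$, where $X=(x_{ij})_{i\le n,\,j\le p}$ is taken from an infinite array of i.i.d. real variables. These have mean $0$ and variance $1$, and $\sup_{q\ge1}q^{-1/\gamma}(\mathbb E|x_{11}|^q)^{1/q}<\infty$ for some $\gamma>0$.

**A3.** The distributions $H_n=F^\Sigma$ converge weakly to a distribution $H$ whose support is a finite union of compact intervals in $(0,\infty)$. For large $n$, all the $t_j$ lie in a fixed compact subset of $(0,\infty)$.

## 3. Testing procedure

We recall the estimates of DL.

*Estimation of $\xi_{n,0}$ and $\xi_{n,1}$.* When $\Delta>0$, let

$$
\hat\xi_n=\frac1n\sum_{j=2}^n\frac1{\mu_1-\mu_j}.
$$

When $\Delta=0$, replace $\mu_1$ by $\mu_1+1$ in this formula.

*Estimation of $H_n$.* Let $\tilde\lambda_{1,Q}\ge\dots\ge\tilde\lambda_{p,Q}\ge0$ be the QuEST estimates of $t_1,\dots,t_p$ (Ledoit & Wolf, 2015). Define

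$$
\tilde\lambda_j=\tilde\lambda_{j,Q}\wedge(\rho/\hat\xi_n),\qquad
\tilde\Lambda=\operatorname{diag}(\tilde\lambda_1,\dots,\tilde\lambda_p),\qquad
\tilde H_n=F^{\tilde\Lambda}.
$$

*Estimation of $\sigma_n$.* The plug-in estimate is $\hat\sigma_n=\{1+S_3(\tilde\Lambda,\hat\xi_n)\}^{1/3}/\hat\xi_n$.

*Test statistic.* With $T_n$ as in (1), the test rejects when $T_n>q_{1-\alpha}$, where $q_{1-\alpha}$ is the $(1-\alpha)$-quantile of $\zeta_1-\zeta_2$.

## 4. Theoretical results under the null hypothesis

The next two statements are Proposition 1 and Theorem 1 of DL. Both are proved in Section A.

**Proposition 1.** *Assume A1–A3, and assume $\mathsf H_{0,n}$ for all large $n$. Then, in probability,*

(a) $\hat\xi_n-\xi_{n,k}\to0$ *for* $k\in\{0,1\}$;

(b) $\tilde H_n\to H$ *weakly*;

(c) $\hat\sigma_n/\sigma_n\to1$.

**Theorem 1.** *Under the conditions of Proposition 1, $T_n$ converges in distribution to $\zeta_1-\zeta_2$. Consequently, $\mathbb P(T_n>q_{1-\alpha})\to\alpha$ for every $\alpha\in(0,1)$.*

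## 5. Theoretical results under the alternative hypothesis

DL establish power consistency for instances of $\mathsf H_{1,n}$ with a fixed number of distinct supercritical eigenvalues that do not depend on $n$. These restrictions can be dropped, as shown in Section B.

**Theorem 2.** *Assume A1–A3, and assume $\mathsf H_{1,n}$ for all large $n$. Then $\mathbb P(T_n>q_{1-\alpha})\to1$ for every $\alpha\in(0,1)$.*

## 6. Consistency of the bootstrap

Given $Y$, let $\hat\Sigma^\star$ be the sample covariance matrix of $n$ independent draws from $\mathcal N(0,\tilde\Lambda)$. For a fixed continuous $g:\mathbb R^k\to\mathbb R^l$, put

$$
V_n=g\bigg[\Big\{n^{2/3}\,\frac{\lambda_j(\hat\Sigma)-r_n}{\sigma_n}\Big\}_{j\le k}\bigg],\qquad
V_n^\star=g\bigg[\Big\{n^{2/3}\,\frac{\lambda_j(\hat\Sigma^\star)-r(\tilde\Lambda)}{\sigma(\tilde\Lambda)}\Big\}_{j\le k}\bigg].
$$

The following is Theorem 4 of DL. It is proved in Section C.

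**Theorem 3.** *Under the conditions of Proposition 1, $d\{\mathcal L(V_n^\star\mid Y),\mathcal L(V_n)\}\to0$ in probability, for every metric $d$ that metrizes weak convergence.*

---

# Supplementary material

## Notation and preliminaries for proofs

Let $u=\max\operatorname{supp}H>0$. The limiting versions of the functions in Section 2 are

$$
S_m(x)=y\int\phi(tx)^m\,dH(t),\qquad f(x)=\{1+S_1(x)\}/x,
$$

and they also satisfy (2). Call a deterministic sequence of positive semidefinite $p_n\times p_n$ matrices $A_n$ *admissible* if $p_n/n\to y$ and $F^{A_n}\to H$ weakly. For such a sequence, and for $x_n\ge0$,

$$
x_n\to x\ \text{ and }\ \limsup\lambda_1(A_n)x_n<1
\quad\Longrightarrow\quad
ux<1\ \text{ and }\ S_m(A_n,x_n)\to S_m(x).
\tag{4}
$$

Indeed, the empirical law of the numbers $\lambda_j(A_n)x_n$ converges weakly to the law of $tx$ under $H$. For large $n$ it is supported in a fixed compact subset of $[0,1)$, on which $\phi$ is continuous.

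We use three published results. They apply along subsequences as well.

**F1. Tracy–Widom limit** (Knowles & Yin, 2017, Definition 2.7 and Corollary 3.19). Let $A_n$ be admissible with bounded norm, and let $X_n$ be $n\times p_n$ with entries as in A2. Suppose that the right edge is *regular*, meaning that the following three quantities are bounded below by a positive constant for large $n$:

- $r(A_n)$;
- $1/\lambda_1(A_n)-\xi(A_n)$;
- the distance from $r(A_n)$ to the other spectral edges, which are the values of $f(A_n,\cdot)$ at its other critical points in $\mathbb R\cup\{\infty\}$.

Then, for every fixed $k$,

$$
\frac{n^{2/3}}{\sigma(A_n)}\Big\{\lambda_j\big(\tfrac1nX_nA_nX_n^\top\big)-r(A_n)\Big\}_{j\le k}
\xrightarrow{\ \mathcal D\ }(\zeta_1,\dots,\zeta_k).
$$

**F2. Marchenko–Pastur law** (Silverstein, 1995; Silverstein & Choi, 1995, §4). Under A1–A3, $F^W$ converges weakly, almost surely, to a distribution $F=F^{y,H}$ determined by $(y,H)$. If $x>0$, $1/x\notin\operatorname{supp}H$ and $f'(x)<0$, then $f(x)\notin\operatorname{supp}F$ and

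$$
\int\frac{dF(\lambda)}{f(x)-\lambda}=x .
$$

**F3. Consistency of QuEST** (Ledoit & Wolf, 2015, Theorem 2.2). Under A1–A3, $p^{-1}\sum_j(\tilde\lambda_{j,Q}-t_j)^2\to0$ almost surely. In particular, the empirical law of the $\tilde\lambda_{j,Q}$ converges weakly to $H$, almost surely.

## A. Proofs for Section 4

The conditions of Proposition 1 are in force throughout this section.

### A.1 Preparations for the proof of Proposition 1

The first lemma is deterministic and tells us when F1 is available. Its proof is in Section A.3.

**Lemma 1.** *The sequence $\xi_{n,1}$ has a limit $\xi>0$, which satisfies $S_2(\xi)=1$ and $u\xi\le\limsup t_1\xi\le\rho$. If $A_n$ is admissible and $\limsup\lambda_1(A_n)\xi<1$, then*

$$
\xi(A_n)\to\xi,\qquad r(A_n)\to r:=f(\xi),\qquad \sigma(A_n)\to\sigma:=\{1+S_3(\xi)\}^{1/3}/\xi,
$$

*and the hypotheses of F1 hold for $A_n$.*

Taking $A_n=\Sigma$ gives $\xi_{n,0}\to\xi$ and $\sigma_n\to\sigma>0$, together with

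$$
\mu_1\xrightarrow{\ \mathbb P\ }r,\qquad n^{2/3}\Delta/\sigma_n\xrightarrow{\ \mathcal D\ }\zeta_1-\zeta_2 .
\tag{5}
$$

Since $\zeta_1>\zeta_2$ almost surely, it follows that

$$
\mathbb P(\Delta>0)\to1,\qquad 1/\Delta=O_{\mathbb P}(n^{2/3}).
\tag{6}
$$

We now introduce the extra variable. Let $v=(x_{1,p+1},\dots,x_{n,p+1})^\top$ be the next column of the array in A2. It is independent of $Y$.

**Lemma 2.** *Fix $\theta\in(0,1/\xi)$, and let $\mu_1'$ be the largest eigenvalue of $W'=W+\theta vv^\top/n$. Then $0\le\mu_1'-\mu_1=o_{\mathbb P}(n^{-2/3})$.*

*Proof.* We have $W'=n^{-1}(X,v)\,\Sigma'\,(X,v)^\top$ with $\Sigma'=\operatorname{diag}(\Sigma,\theta)$. Lemma 1 applies to $\Sigma'$, so F1 holds for $\Sigma'$ and $\sigma(\Sigma')/\sigma_n\to1$. Moreover,

$$
f(\Sigma',x)=f(\Sigma,x)+\frac{\theta}{n(1-\theta x)} .
$$

Since $\theta\xi_{n,0}\to\theta\xi<1$, the minimum in (3) gives

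$$
r_n\le r(\Sigma')\le f(\Sigma',\xi_{n,0})=r_n+O(1/n).
$$

Therefore $U_n=n^{2/3}(\mu_1-r_n)/\sigma_n$ and $U_n'=n^{2/3}(\mu_1'-r_n)/\sigma_n$ both converge in distribution to $\zeta_1$.

Because $W'\succeq W$, we have $U_n'\ge U_n$. Thus $\arctan U_n'-\arctan U_n$ is nonnegative and its mean tends to zero, so it tends to zero in probability. Both sequences are tight, and hence $U_n'-U_n\to0$ in probability. ∎

### A.2 Proofs of Proposition 1 and Theorem 1

*Proof of Proposition 1(a).* Both $\xi_{n,0}$ and $\xi_{n,1}$ tend to $\xi$, so it suffices to show that $\hat\xi_n\to\xi$ in probability. By (6), we may work on the event $\{\Delta>0\}$, which depends only on $Y$.

*Lower bound.* Fix $x\in(0,\xi)$. By (2), $f'<0$ on $(0,\xi)$, so $f(x)>r$. Since $\mu_1\to r$ in probability, $F$ is supported in $[0,r]$. With probability tending to one, all the $\mu_j$ lie in $[0,\{r+f(x)\}/2]$, where $\lambda\mapsto1/\{f(x)-\lambda\}$ is bounded and continuous. On that event,

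$$
\hat\xi_n\ \ge\ \frac1n\sum_{j=2}^n\frac1{f(x)-\mu_j},
$$

and by F2 the right side tends to $x$ in probability. Letting $x\uparrow\xi$ gives $\hat\xi_n\ge\xi-o_{\mathbb P}(1)$.

*Upper bound.* Fix $\theta\in(0,1/\xi)$, and let $W'$ and $\mu_1'$ be as in Lemma 2. Let $e_1,\dots,e_n$ be orthonormal eigenvectors of $W$ for $\mu_1,\dots,\mu_n$, and set

$$
R=\sum_{j=2}^n\frac{e_je_j^\top}{\mu_1-\mu_j},\qquad Q=\frac1n\,v^\top Rv\ge0 .
$$

The matrix $R$ is a function of $Y$ and satisfies

$$
\operatorname{tr}R=n\hat\xi_n,\qquad R(\mu_1I-W)R=R,\qquad R^2\preceq R/\Delta .
$$

Rayleigh's inequality for $W'$, with the test vector $w=Rv$, gives

$$
nQ(\theta Q-1)=w^\top(W'-\mu_1I)w\ \le\ (\mu_1'-\mu_1)\|w\|^2\ \le\ (\mu_1'-\mu_1)\,\frac{nQ}{\Delta}.
$$

Hence

$$
\theta Q\ \le\ 1+\frac{\mu_1'-\mu_1}{\Delta}\ =\ 1+o_{\mathbb P}(1),
\tag{7}
$$

where the inequality is trivial if $Q=0$, and the last step uses Lemma 2 and (6).

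It remains to compare $Q$ with $\hat\xi_n$. By independence, $\mathbb E(Q\mid Y)=\hat\xi_n$. With $\kappa=\mathbb Ex_{11}^4\ge1$,

$$
\operatorname{var}(v^\top Rv\mid Y)=2\operatorname{tr}R^2+(\kappa-3)\sum_iR_{ii}^2\ \le\ 2\kappa\operatorname{tr}R^2\ \le\ \frac{2\kappa n\hat\xi_n}{\Delta}.
$$

So $\operatorname{var}(Q/\hat\xi_n\mid Y)\le2\kappa/(n\Delta\hat\xi_n)$, which is $O_{\mathbb P}(n^{-1/3})$ by (6) and the lower bound. Conditional Chebyshev and bounded convergence yield $Q/\hat\xi_n\to1$ in probability. Now (7) gives $\hat\xi_n\le1/\theta+o_{\mathbb P}(1)$, and we let $\theta\uparrow1/\xi$. ∎

*Proof of Proposition 1(b) and (c).* By part (a), every subsequence has a further subsequence along which $\hat\xi_n\to\xi$ almost surely. It suffices to prove almost sure convergence along the latter. Fix an outcome for which this limit and the limit in F3 both hold.

The truncation level $\rho/\hat\xi_n$ tends to $\rho/\xi$. By F3 and Slutsky's lemma, $\tilde H_n$ converges to the law of $t\wedge(\rho/\xi)$ under $H$. This law is $H$ itself, because $\rho/\xi\ge u$. This proves (b), and shows that

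$$
\tilde\Lambda\text{ is admissible},\qquad \lambda_1(\tilde\Lambda)\hat\xi_n\le\rho<1,\qquad \hat\xi_n\to\xi .
\tag{8}
$$

By (4), $S_3(\tilde\Lambda,\hat\xi_n)\to S_3(\xi)$, and so $\hat\sigma_n\to\sigma$. Since also $\sigma_n\to\sigma>0$, part (c) follows. ∎

*Proof of Theorem 1.* Write $T_n=(\sigma_n/\hat\sigma_n)\,n^{2/3}\Delta/\sigma_n$, and apply (5) and Proposition 1(c). The rejection probability tends to $\alpha$ because $\zeta_1-\zeta_2$ has a continuous distribution function. ∎

### A.3 Proof of Lemma 1

*Limits.* Weak convergence gives $\liminf t_1\ge u>0$, so $\xi_{n,1}\le\rho/t_1$ is bounded. Apply (4) to $\operatorname{diag}(t_2,\dots,t_p)$, noting that $t_2\xi_{n,1}\le\rho$. It shows that every limit point $x$ of $\xi_{n,1}$ lies in $[0,1/u)$ and satisfies $S_2(x)=1$. On this interval $S_2$ is strictly increasing, and $S_2(0)=0$. Hence there is exactly one limit point $\xi$, and it is positive. The null hypothesis then gives $u\xi\le\limsup t_1\xi\le\rho$.

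Let $A_n$ be as in the lemma. If $0<x<\xi<x'$ and $x'$ is close enough to $\xi$, then (4) gives $S_2(A_n,x)<1<S_2(A_n,x')$ for large $n$. Thus $\xi(A_n)\to\xi$. The limits of $r(A_n)$ and $\sigma(A_n)$ follow from (4) with $m=1$ and $m=3$.

*Regularity.* These limits and $\limsup\lambda_1(A_n)<1/\xi$ give the norm bound and the first two regularity conditions in F1. The third is known to follow as well, and DL quote it from Bao et al. (2013). Here is a direct check.

Let $a_1\ge a_2\ge\cdots$ be the nonzero eigenvalues of $A_n$, and write

$$
\psi(\beta)=f(A_n,1/\beta)=\beta+\frac1n\sum_j\Big(a_j+\frac{a_j^2}{\beta-a_j}\Big).
$$

The only critical point of $\psi$ above $a_1$ is $\beta_0=1/\xi(A_n)$. Let $\beta<a_1$ be any other critical point, and put $c_j=a_j/(\beta_0-a_j)$ and $d_j=a_j/(\beta-a_j)$. Criticality means that $\sum c_j^2=\sum d_j^2=n$. Also, $d_j-c_j=d_j(\beta_0-\beta)/(\beta_0-a_j)$. Therefore

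$$
\psi(\beta_0)-\psi(\beta)
=(\beta_0-\beta)\Big(1-\frac1n\sum_jc_jd_j\Big)
=\frac{\beta_0-\beta}{2n}\sum_j(d_j-c_j)^2
\ \ge\ \frac{(\beta_0-a_1)^3}{2\beta_0^2}.
$$

The right side is bounded away from zero, since $\beta_0\to1/\xi>\limsup a_1$. ∎

## B. Proof for Section 5

As in Baik & Silverstein (2006) and Bai & Yao (2012), we locate the outlier by exact separation. The following special case suffices.

**F4. Exact separation** (Bai & Silverstein, 1999, Theorem 1.2). Assume A1–A3, and put $G(z)=\int(z-\lambda)^{-1}dF(\lambda)$. Let $[a,b]$, with $a>\min\operatorname{supp}F$, lie in an open interval that is disjoint from $\operatorname{supp}F^{y_n,H_n}$ for all large $n$. If $t_1>1/G(b)$ and $t_2<1/G(a)$ for all large $n$, then almost surely $\mu_1>b$ and $\mu_2<a$ for all large $n$.

*Proof of Theorem 2.* As DL observe, truncation bounds the scale estimate: $S_3(\tilde\Lambda,\hat\xi_n)\le y_n\phi(\rho)^3=y_n\varepsilon^{-3}$. When $\Delta>0$, we also have $\hat\xi_n\ge(n-1)/(n\mu_1)$. Hence there is a constant $c>0$ such that, when $\Delta>0$,

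$$
T_n\ge c\,n^{2/3}(1-\mu_2/\mu_1).
\tag{9}
$$

Passing to subsequences, we may assume that $1/t_1\to x_-$ and $\xi_{n,1}\to x_+$. By A3 and $\mathsf H_{1,n}$, these limits satisfy $0<x_-<x_+\le1/u$. Fix a nondegenerate compact interval $J\subset(x_-,x_+)$.

For $x\in J$, the eigenvalue $t_1$ contributes $O(1/n)$ to $S_m(\Sigma,x)$. Thus (4), applied to the remaining eigenvalues, gives $S_m(\Sigma,x)\to S_m(x)$ and $f(\Sigma,x)\to f(x)$. Since $\phi(s)/s$ is increasing on $(0,1)$,

$$
S_2(\Sigma,x)\le(x/\xi_{n,1})^2+O(1/n)\qquad\text{uniformly for }x\in J .
$$

By (2), both $f$ and, for large $n$, $f(\Sigma,\cdot)$ have negative derivative on $J$. The support criterion in F2, applied to $(y_n,H_n)$, shows that the interval $f(\Sigma,J)$ is disjoint from $\operatorname{supp}F^{y_n,H_n}$.

Choose $x'<x''$ in the interior of $J$, and put $a=f(x'')$ and $b=f(x')$, so that $a<b$. A fixed neighbourhood of $[a,b]$ lies in $f(\Sigma,J)$ for large $n$. By F2, $G(b)=x'$ and $G(a)=x''>0$, and the latter forces $a>\min\operatorname{supp}F$. For large $n$, we have $t_1>1/x'$ and $t_2<1/\xi_{n,1}<1/x''$. So F4 gives $\mu_2/\mu_1<a/b<1$ eventually, almost surely, and $T_n\to\infty$ by (9). ∎

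## C. Proof for Section 6

*Proof of Theorem 3.* Let $\nu$ be the law of $g(\zeta_1,\dots,\zeta_k)$. Lemma 1 and F1 give $\mathcal L(V_n)\to\nu$. Every subsequence has a further subsequence along which (8) holds almost surely. For each such outcome, Lemma 1 applies to the deterministic sequence $\tilde\Lambda$, and F1 with Gaussian entries gives $\mathcal L(V_n^\star\mid Y)\to\nu$. The triangle inequality for $d$ completes the proof. ∎
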